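\documentclass[12pt,reqno,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\LP}[1]{\mathbb P_{2^{#1}}}
\newcommand{\B}[1]{\dot B^{#1}_{\infty,\infty}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\bN}{\mathbf N}
\newcommand{\bW}{\mathbf W}
\newcommand{\Kp}{K_{\mathrm{per}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
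\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Finite Energy Stationary Solutions to Active Scalar Equations]{The Sharp Dissipation Threshold for Finite Energy Stationary Solutions to Active Scalar Equations with Non-Odd Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stationary active scalar equation $\nabla\cdot(\theta\,T\theta)+\Lambda^\gamma\theta=0$ has nontrivial weak solutions in $L^2(\T^d)$ for every $d\geq2$, every smooth non-odd divergence free multiplier of order zero, and every
$$0<\gamma<1+d/2.$$
There are none for $\gamma>1+d/2$. At $\gamma=1+d/2$ the answer depends on the multiplier. Solutions exist for the porous media equation, and they do not exist when the second moments of the multiplier on the sphere vanish. For $1<\gamma<1+d/2$ the construction repeatedly glues in small dipoles which solve the dissipative equation exactly, with a force of one sign.
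\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Background}
This paper concerns the equation
\begin{equation}\label{eq:main}
\begin{cases}
\nabla\cdot(\theta u)+\Lambda^\gamma\theta=0\\
u=T\theta
\end{cases}
\end{equation}
for a real function $\theta$ on $\T^d=\R^d/\Z^d$, where $d\geq2$, $\gamma>0$ and $\Lambda=(-\Delta)^{1/2}$. Throughout, $T$ is a Fourier multiplier whose symbol $m:\R^d\setminus\{0\}\to\mathbb C^d$ is smooth, homogeneous of degree $0$, and satisfies
$$m(-\xi)=\overline{m(\xi)},\qquad \xi\cdot m(\xi)=0.$$
Thus $u$ is real and divergence free. The even part of $m$ is $m_e=\re m$, and $m$ is \emph{non-odd} if $m_e\not\equiv0$. Three models are worth keeping in mind.
\begin{enumerate}
\item[(a)] The incompressible porous media (IPM) equation has the even symbol $m(\xi)=\xi_d\,\xi/|\xi|^2-\mathbf e_d$.
\item[(b)] The magneto-geostrophic (MG) equation on $\T^3$ has the symbol
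$$m(\xi)=\frac{\left(\xi_2\xi_3|\xi|^2+\xi_1\xi_2^2\xi_3,\ -\xi_1\xi_3|\xi|^2+\xi_2^3\xi_3,\ -\xi_2^2(\xi_1^2+\xi_2^2)\right)}{\xi_3^2|\xi|^2+\xi_2^4}$$
for $\xi_3\neq0$, and $m(\xi)=0$ for $\xi_3=0$. This symbol is unbounded, so it lies outside our class. We will reach it by a symmetry reduction.
\item[(c)] The surface quasi-geostrophic (SQG) equation has the odd symbol $i\xi^\perp/|\xi|$. Only our rigidity results apply to it.
\end{enumerate}

Testing \eqref{eq:main} with $\theta$ shows that smooth solutions are constant. The convex integration method of De Lellis and Sz\'ekelyhidi \cite{DLS} produces rough solutions for which this computation fails. It was developed for general classes of time dependent active scalar equations by Shvydkoy \cite{Shv} and by Isett and Vicol \cite{IV}. For the stationary problem, Dai and Wu \cite{DW} found solutions of negative regularity. Gismondi \cite{G} then found nontrivial solutions in
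\begin{equation}\label{eq:Gclass}
\bigcap_{0<\epsilon<1}\B{-\epsilon}(\T^d)\cap L^{2-\epsilon}(\T^d)
\end{equation}
for $0<\gamma\leq2$ and non-odd $m$, assuming for $d\geq3$ that suitable values of $m_e$ form a basis of $\R^d$. In this class $\theta u$ need not be integrable, and it is interpreted as a paraproduct. Both \cite{DW} and \cite{G} state the existence of $L^2$ solutions as an open problem, and \cite{G} also asks about the MG equation.

More is known for the stationary Navier--Stokes equations with dissipation $\Lambda^\gamma$. Nontrivial $L^2$ solutions were constructed by Luo \cite{Luo} for $\gamma=2$ and $d\geq4$, by Cheskidov and Hou \cite{CH} for $\gamma<(d+1)/2$, and by Zhao \cite{Zhao} in the borderline case $\gamma=2$, $d=3$. They do not exist for $\gamma>1+d/2$ \cite{CH}. These constructions treat the dissipation as an error, and $(d+1)/2$ is the exponent up to which this is possible for building blocks concentrated on tubes. For \eqref{eq:main} we pass this barrier and reach $1+d/2$, the exponent at which $L^2$ is scaling critical.

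\subsection{Main Result}

\begin{definition}[\textbf{Weak solutions}]\label{def:weak}
A weak solution to \eqref{eq:main} is a real $\theta\in L^2(\T^d)$ of mean zero such that, with $u=T\theta$,
$$\int_{\T^d}\theta\,(\Lambda^\gamma\phi-u\cdot\nabla\phi)=0\qquad\text{for all }\phi\in C^\infty(\T^d).$$
\end{definition}

\begin{theorem}\label{thm:main}
Let $d\geq2$, let $m$ be non-odd, and let $0<\gamma<1+d/2$. Then \eqref{eq:main} has nonzero weak solutions with arbitrarily small $L^2$ norm. They can be chosen so that
\begin{enumerate}
\item[(a)] $\theta,u\in L^2(\T^d)\cap\bigcap_{\epsilon>0}\B{-\epsilon}(\T^d)$ if $\gamma\leq1$;
\item[(b)] $\theta,u\in L^2(\T^d)\cap\B{1-\gamma}(\T^d)$ if $\gamma>1$.
\end{enumerate}
\end{theorem}

The critical exponent is governed by the quadratic map
\begin{equation}\label{eq:Q}
Q:\R^d\to\R^d,\qquad Q(b)=\int_{\Sp^{d-1}}m_e(\xi)\,(b\cdot\xi)^2\,d\xi .
\end{equation}

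\begin{theorem}\label{thm:end}
Let $\gamma=1+d/2$, and suppose that $Q(b)=\mu b$ for some $b\neq0$ and $\mu\neq0$. Then for every large $L$ there is a nonzero weak solution to \eqref{eq:main} with
$$|\theta(x)|+|u(x)|\leq\frac{C}{|x|^{d/2}\left(L+\log(\sqrt d/|x|)\right)},\qquad x\in[-\tfrac12,\tfrac12]^d,$$
where $C$ is independent of $L$.
\end{theorem}

The next result shows that the threshold and the Besov exponent in Theorem \ref{thm:main}(b) are optimal, and that Theorem \ref{thm:end} needs a hypothesis on $Q$.

\begin{theorem}\label{thm:rigid}
Let $\theta$ be a weak solution to \eqref{eq:main}, where $m$ may be odd. Then $\theta=0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\gamma>1+d/2$;
\item[(b)] $\gamma=1+d/2$ and $Q\equiv0$;
\item[(c)] $\gamma>1$ and $\theta\in\B{-t}(\T^d)$ for some $t<\gamma-1$.
\end{enumerate}
\end{theorem}

In the range $0<\gamma\leq2$ of \cite{G}, the only case not covered by Theorem \ref{thm:main} is $d=\gamma=2$. We record what happens there, along with the consequences for the models above.

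\begin{corollary}\label{cor:ex}
\leavevmode
\begin{enumerate}
\item[(a)] Let $d=\gamma=2$, and consider the cubic form $P(b)=\int_{\Sp^1}(m_e(\xi)\cdot\xi^\perp)(b\cdot\xi)^3\,d\xi$. Nonzero weak solutions exist if $P$ is neither zero nor the cube of a linear form. They do not exist if $P\equiv0$, and this happens for some nonzero even $m$.
\item[(b)] The stationary IPM equation on $\T^d$ has a nonzero weak solution if and only if $\gamma\leq1+d/2$.
\item[(c)] The stationary MG equation has a nonzero weak solution with $\theta,u\in L^2(\T^3)$ for every $0<\gamma\leq2$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $\theta,u\in L^2$ and $\sigma>d/2$, the series $\sum_{j,j'}\|\LP j\theta\,\LP{j'}u\|_{\dot H^{-\sigma}}$ converges. Indeed, the terms with $|j-j'|\leq3$ are summable by Cauchy--Schwarz, and the others are $O(2^{(d/2-\sigma)\max(j,j')})$. So our solutions are also solutions in the sense of \cite{G}. For $\gamma\leq1$ they lie in \eqref{eq:Gclass}. For $\gamma>1$ no nonzero $L^2$ solution lies in \eqref{eq:Gclass}, by Theorem \ref{thm:rigid}(c).
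\end{remark}

\begin{remark}
For non-odd $m$ we leave one case undecided: $\gamma=1+d/2$, with $Q$ not identically zero but without an eigenvector of nonzero eigenvalue. For $d=2$ this means that $P$ is a nonzero cube.
\end{remark}

\subsection{Outline of Paper}
Section \ref{sec:back} fixes notation and constructs the dipoles. Section \ref{sec:scheme} describes the two iteration schemes. Section \ref{sec:ind} states the corresponding inductive propositions and derives Theorem \ref{thm:main}. The propositions are proved in Sections \ref{sec:low} and \ref{sec:high}. Sections \ref{sec:end}, \ref{sec:rigid} and \ref{sec:cor} contain the proofs of Theorem \ref{thm:end}, Theorem \ref{thm:rigid} and Corollary \ref{cor:ex}.

\section{Background Theory and Technical Lemmas}\label{sec:back}

On $\T^d$, all multipliers annihilate constants, and $|x|$ denotes the distance to the origin. On $\R^d$ we put $\langle y\rangle=(1+|y|^2)^{1/2}$. The Littlewood--Paley projector $\LP j$, $j\geq0$, has symbol $\varphi(2^{-j}\xi)$. Here $\varphi$ is smooth, radial, supported in $\{1/2\leq|\xi|\leq2\}$, and $\sum_{j\geq0}\varphi(2^{-j}\xi)=1$ for $|\xi|\geq1$. We set $\|f\|_{\B\alpha}=\sup_{j\geq0}2^{j\alpha}\|\LP jf\|_{L^\infty}$. The operator $T$ is bounded on these spaces and on $L^p$ for $1<p<\infty$.

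We will use the notation
$$s=\gamma-1,\qquad A=\Lambda^{-\gamma}\nabla\cdot{},\qquad N(\theta)=\theta\,T\theta,\qquad \Phi(\theta)=\theta+AN(\theta).$$
The operator $A$ has order $-s$, and $\theta\in L^2$ is a weak solution exactly when $\Phi(\theta)=0$. For $(a,v)\in\R\times\R^d$ we write $\bN(a,v)=av$, so that $N(\theta)=\bN(\theta,T\theta)$.

\begin{lemma}[\textbf{Kernels}]\label{lem:kernel}
Let $0<s\leq d/2$. On $\R^d$, the operator $F\mapsto(AF,TAF)$ is convolution with a real matrix valued kernel $K$, which is smooth away from $0$ and homogeneous of degree $s-d$. On $\T^d$ it is convolution with a kernel $\Kp$ such that $\Kp-K$ is smooth on $(-1,1)^d$. If $s=d/2$, then
\begin{equation}\label{eq:sphere}
\int_{\Sp^{d-1}}\bN(K(\omega)b)\,d\omega=(2\pi)^{-d}Q(b).
\end{equation}
\end{lemma}
\begin{proof}
The first claim is the standard description of the Fourier transform of a smooth homogeneous function of degree $-s\in(-d,0)$. Let $\chi$ be a cutoff supported in $B(0,1/4)$ and equal to $1$ near $0$. All high derivatives of $(1-\chi)K$ are integrable, so its Fourier transform decays rapidly on $\{|\xi|\geq1\}$. Hence $\Kp$ differs from the periodization of $\chi K$ by a smooth function.

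If $Y$ is a spherical harmonic of degree $l$, then the Fourier transform of $|x|^{-d/2}Y(x/|x|)$ is $i^{-l}|\xi|^{-d/2}Y(\xi/|\xi|)$ \cite[Chapter IV, Theorem 4.1]{SW}. So on functions homogeneous of degree $-d/2$, the Fourier transform preserves the inner product of $L^2(\Sp^{d-1})$. The left side of \eqref{eq:sphere} therefore equals $(2\pi)^{-d}\int_{\Sp^{d-1}}m(\xi)(b\cdot\xi)^2\,d\xi$, to which the odd part of $m$ does not contribute.
\end{proof}

\begin{lemma}[\textbf{The linearized operator}]\label{lem:lin}
Let $0<s<d/2$ and $d/s<p<\infty$. For $\theta\in L^p(\T^d)$, the operator
$$\cK_\theta v=A(\theta\,Tv+v\,T\theta)$$
is compact on $L^p(\T^d)$, with norm $\lesssim\|\theta\|_{L^p}$. Moreover,
\begin{equation}\label{eq:expand}
\Phi(\theta+v)=\Phi(\theta)+(\Id+\cK_\theta)v+\tfrac12\cK_vv.
\end{equation}
\end{lemma}
\begin{proof}
We have $p>2$ and $\Kp\in L^{p'}$, so $A$ maps $L^{p/2}$ to $L^p$ by Young's inequality. It is compact, since $\Kp$ can be approximated in $L^{p'}$ by trigonometric polynomials. The rest follows from H\"older's inequality and the definition of $\Phi$.
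\end{proof}

Let $V\subset\R^d$ be the linear span of the values of $m_e$. If $m$ is non-odd then $V\neq\{0\}$. We never assume that $V=\R^d$. Instead we use a single good direction, supplied by a classical fact about quadratic maps; see \cite{KY}.

\begin{lemma}[\textbf{An invariant direction}]\label{lem:dir}
If $m$ is non-odd, there are a unit vector $e\in V$ and $\mu\geq0$ with $Q(e)=-\mu e$.
\end{lemma}
\begin{proof}
The map $Q$ is even and sends $V$ to $V$. The claim is clear if $\dim V=1$, or if $Q$ vanishes somewhere on the unit sphere of $V$. Otherwise $f=Q/|Q|$ is a smooth even map of this sphere to itself. Its degree is even, since the preimages of a regular value come in antipodal pairs. So $f$ is not homotopic to the identity, and hence $f(e)=-e$ for some $e$.
\end{proof}

\begin{lemma}[\textbf{Dissipative dipoles}]\label{lem:dipole}
Let $m$ be non-odd, let $0<s<d/2$, and let $e$ be as in Lemma \ref{lem:dir}. For every $\kappa>0$ there are $\beta>0$, $\delta\in(0,1)$, a vector field $F$ and a bounded function $g>0$ on $\R^d$ such that, with $\bW=K*F$,
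\begin{enumerate}
\item $F+\bN(\bW)=ge$;
\item $|F(y)|\leq\kappa\langle y\rangle^{2s-2d}$ and $|\bW(y)|\leq\kappa\langle y\rangle^{s-d}$;
\item $\int_{\R^d}F=\beta e$ and $\int_{\R^d}g=(1-\delta)\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Plancherel's theorem, every real $W\in L^2(\R^d)$ satisfies
\begin{equation}\label{eq:flux}
\int_{\R^d}N(W)=\int_{\R^d}m_e|\hat W|^2\in V.
\end{equation}
For a real Schwartz function $g$ put
$$\mathcal Q(g)=\int_{\R^d}N(A(ge))=(2\pi)^{-2s}\int_{\R^d}m_e(\xi)\frac{(e\cdot\xi)^2}{|\xi|^{2\gamma}}|\hat g(\xi)|^2\,d\xi .$$
Let $g_0(y)=\exp(-\pi|y|^2)$. In polar coordinates we see that $\mathcal Q(g_0)$ is a positive multiple of $Q(e)$. Thus $\mathcal Q(g_0)=-\mu_0e$ with $\mu_0\geq0$.

The derivative $D\mathcal Q(g_0):C_c^\infty(\R^d)\to V$ is onto. Indeed, suppose that $v\in V$ is orthogonal to its range. Then the even integrable function $(v\cdot m_e)(e\cdot\xi)^2|\xi|^{-2\gamma}\hat g_0$ has zero Fourier transform. Hence $v\cdot m_e\equiv0$, and so $v=0$. Choose a subspace $H\subset C_c^\infty(\R^d)$ which $D\mathcal Q(g_0)$ maps isomorphically onto $V$. Small elements of $H$ do not destroy the positivity of $g_0$. So the inverse function theorem gives $g_1\in g_0+H$ such that
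$$g_1>0,\qquad \mathcal Q(g_1)=-\mu_1e\ \text{ with }\mu_1>0,\qquad D\mathcal Q(g_1):H\to V\text{ is invertible}.$$

Let $Y$ be the Banach space of vector fields with norm $\|\langle y\rangle^{2d-2s}f\|_{L^\infty}$. Since $2d-2s>d$, we have $Y\subset L^1$. Splitting the convolution according to whether $|y-z|\leq|y|/2$ gives
$$|K*f(y)|\lesssim\|f\|_Y\int_{\R^d}|y-z|^{s-d}\langle z\rangle^{2s-2d}\,dz\lesssim\|f\|_Y\langle y\rangle^{s-d}.$$
Thus $f\mapsto N(Af)$ is a bounded quadratic map from $Y$ to $Y$. For $(f,\psi)\in Y\times H$ and a parameter $\varepsilon$, consider the system
\begin{equation}\label{eq:system}
f+\varepsilon N(Af)-(g_1+\psi)e=0,\qquad \int_{\R^d}N(Af)+\mu_1e=0 .
\end{equation}
By \eqref{eq:flux}, the left sides lie in $Y\times V$. At $\varepsilon=0$ the pair $(g_1e,0)$ is a solution. The derivative in $(f,\psi)$ is invertible there: the first linearized equation determines $f$ from $\psi$, and the second then reduces to inverting $D\mathcal Q(g_1)|_H$. By the implicit function theorem, \eqref{eq:system} has a solution near $(g_1e,0)$ for all small $\varepsilon>0$.

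Put $F=\varepsilon f$ and $g=\varepsilon(g_1+\psi)$. Then (1) holds, and for small $\varepsilon$ we have $g>0$ and (2). Integrating (1) gives (3), with $\beta=\int g+\varepsilon^2\mu_1$ and $\delta=\varepsilon^2\mu_1/\beta$.
\end{proof}

\section{Iteration Schemes}\label{sec:scheme}

We construct solutions $(\theta_q,R_q)$ to the relaxed equation
\begin{equation}\label{eq:relaxed}
\nabla\cdot N(\theta)+\Lambda^\gamma\theta=\nabla\cdot R
\end{equation}
for which $\|R_q\|_{L^1}$ and $\|\theta_{q+1}-\theta_q\|_{L^2}$ decay geometrically. The mean flux $\int N(w)$ of a perturbation lies in the convex cone generated by the values of $m_e$, so not every stress can be cancelled. In \cite{G} this is handled by adding a constant vector of size comparable to $\|R_q\|_{L^\infty}$, which is too costly in $L^2$. We instead keep $R_q$ pointwise in a fixed cone.

For $\gamma\leq1$ we use convex integration with waves that are intermittent in one direction, as in \cite{G}. The profile is a Dirichlet kernel, an idea due to Buckmaster and Vicol \cite{BV}. The Nash and dissipation errors are small in $L^1$ but not in $L^\infty$. We push them into the cone by adding a divergence free shear.

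For $1<\gamma<1+d/2$ the cone is a ray, $R=\rho e$ with $\rho>0$, and the dissipation is not treated as an error. By Lemma \ref{lem:dipole}, $W=AF$ solves \eqref{eq:relaxed} on $\R^d$ with a stress of mass $(1-\delta)\beta$. From far away, however, it looks like the linear response to a stress of mass $\beta$. We divide $\T^d$ into small cubes and replace the stress in each cube by one rescaled dipole. This lowers the total mass by the factor $1-\delta$. The dipoles are much smaller than the cubes, so they interact weakly, and we remove their interaction by a fixed point argument.

Gluing of this kind is familiar from singular solutions of semilinear elliptic equations \cite{MP}. For stationary Navier--Stokes flows, Fujii \cite{Fujii} corrects an approximate solution by a fixed point argument, and Zhao \cite{Zhao} uses a linear dipole as the cross section of a Mikado tube.

\section{Inductive Propositions and Proof of Theorem \ref{thm:main}}\label{sec:ind}

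In Sections \ref{sec:ind}--\ref{sec:high} the symbol $m$ is non-odd.

For $\gamma\leq1$ we work with frequencies in a plane. By homogeneity and continuity there is $\xi_0\in\Z^d\setminus\{0\}$ with $m_e(\xi_0)\neq0$. Choose a coordinate vector which is not orthogonal to $m_e(\xi_0)$. It is not parallel to $\xi_0$, so together they span a rational plane $\Sigma$. Let $\Pi$ be the orthogonal projection onto $\Sigma$, and let $\perp$ denote a rotation of $\Sigma$ by a right angle. Since $\xi\cdot m(\xi)=0$, there is a complex function $c$ with
\begin{equation}\label{eq:c}
\Pi m(\xi)=-c(\xi)\,\xi^\perp/|\xi|,\qquad \xi\in\Sigma\setminus\{0\}.
\end{equation}
We choose the direction of the rotation so that $\re c(\xi_0)>0$. Let $\Gamma\subset\Sigma$ be an open sector with axis $\xi_0$ and half-angle at most $\pi/6$, on which $\re c\geq c_0>0$. Put
$$\cU=\{\xi^\perp:\xi\in\Gamma\},\qquad \ell(v)=2v\cdot\xi_0^\perp/|\xi_0|.$$
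Then $\cU$ is an open convex cone in $\Sigma$, and $|v|\leq\ell(v)$ on $\cU$.

We call $(\theta,R)$ a \emph{planar subsolution} if $\theta$ is a mean zero trigonometric polynomial, $R:\T^d\to\cU$ is smooth, both have frequencies in $\Sigma$, and \eqref{eq:relaxed} holds.

\begin{proposition}\label{prop:low}
Let $0<\gamma\leq1$. For every planar subsolution $(\theta,R)$ and every $\eta>0$, there is a planar subsolution $(\theta',R')$ such that
\begin{enumerate}
\item $\int\ell(R')\leq\frac34\int\ell(R)$;
\item $\|\theta'-\theta\|_{L^2}^2\leq c_0^{-1}\int\ell(R)$;
\item $\|\theta'-\theta\|_{\B{-\eta}}\leq\eta$, and $\theta'-\theta$ has frequencies in $\Gamma\cup(-\Gamma)$.
\end{enumerate}
\end{proposition}

For $0<s<d/2$, fix $p\in(d/s,\infty)$ and the vector $e$ from Lemma \ref{lem:dir}. We call $(\theta,\rho)\in L^p(\T^d)\times L^\infty(\T^d)$ a \emph{nondegenerate subsolution} if
$$\rho>0\text{ a.e.},\qquad \Phi(\theta)=A(\rho e),\qquad \Id+\cK_\theta\text{ is invertible on }L^p(\T^d).$$
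The second condition says that $\theta$ has mean zero and solves \eqref{eq:relaxed} with $R=\rho e$.

\begin{proposition}\label{prop:high}
Let $1<\gamma<1+d/2$. There are $\delta\in(0,1)$ and $C_*>0$ with the following property. For every nondegenerate subsolution $(\theta,\rho)$ and every $\eta>0$, there is a nondegenerate subsolution $(\theta',\rho')$ such that
\begin{enumerate}
\item $\int\rho'\leq(1-\delta)\int\rho$;
\item $\|\theta'-\theta\|_{L^2}^2\leq C_*\int\rho$;
\item $\|\theta'-\theta\|_{L^1}\leq\eta$;
\item $\|\theta'\|_{\B{-s}}\leq\max(\|\theta\|_{\B{-s}},C_*)+\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} using Propositions \ref{prop:low} and \ref{prop:high}]
Let $\varepsilon>0$ be small. If $\gamma\leq1$, put
$$\theta_0=\varepsilon\cos(2\pi\xi_0\cdot x),\qquad R_0=\Pi N(\theta_0)-\nabla\Lambda^{\gamma-2}\theta_0+C\varepsilon\,\xi_0^\perp .$$
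This is a planar subsolution for a large $C$ independent of $\varepsilon$. Apply Proposition \ref{prop:low} repeatedly, with parameters $\eta_q\in(0,1)$ such that $\sum\eta_q<\|\theta_0\|_{\B{-1}}$.

If $\gamma>1$, put $\rho_0=\varepsilon(2+\cos2\pi x_l)$, where the $l$th component of $e$ is nonzero. Then $A(\rho_0e)\neq0$. By Lemma \ref{lem:lin} and the inverse function theorem, there is $\theta_0\neq0$ with $\Phi(\theta_0)=A(\rho_0e)$ and $\|\theta_0\|_{L^p}\lesssim\varepsilon$. For small $\varepsilon$ the pair $(\theta_0,\rho_0)$ is nondegenerate. Apply Proposition \ref{prop:high} repeatedly, with $\sum\eta_q<\|\theta_0\|_{L^1}$, and put $R_q=\rho_qe$.

In both cases, items (1) and (2) give a number $\vartheta<1$ such that
$$\|R_q\|_{L^1}+\|\theta_{q+1}-\theta_q\|_{L^2}^2\lesssim\varepsilon\vartheta^q.$$
So $\theta_q$ converges in $L^2$ to some $\theta$ with $\|\theta\|_{L^2}\lesssim\varepsilon^{1/2}$, and $N(\theta_q)\to N(\theta)$ in $L^1$. Passing to the limit in \eqref{eq:relaxed} shows that $\theta$ is a weak solution. It is nonzero by item (3) and the choice of $\eta_q$.

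If $\gamma\leq1$ and $\epsilon>0$, then $\|\theta_{q+1}-\theta_q\|_{\B{-\epsilon}}\leq\eta_q$ as soon as $\eta_q\leq\epsilon$. This gives (a). If $\gamma>1$, then item (4) bounds $\theta_q$ uniformly in $\B{-s}$, and the bound passes to the limit. This gives (b). The statements for $u$ follow from the boundedness of $T$.
\end{proof}

\section{Proof of Proposition \ref{prop:low}}\label{sec:low}

All functions on $\T^d$ in this section have frequencies in $\Sigma$. Equivalently, they are invariant under translations orthogonal to $\Sigma$. For such vector fields $\nabla\cdot X=\nabla\cdot\Pi X$.

\subsection{Parameters}
The range of $R$ is a compact subset of $\cU$, and rational directions are dense in $\Sigma$. So there are independent $k_1,k_2\in\Gamma\cap\Z^d$ such that
$$R=\alpha_1v_1+\alpha_2v_2,\qquad v_j=k_j^\perp/|k_j|\in\cU,$$
with smooth $\alpha_1,\alpha_2>0$. After relabeling, $\ell(v_1)\int\alpha_1\geq\frac12\int\ell(R)$. Put $k=k_1$ and $\mu=\re c(k)\geq c_0$. By uniform approximation, choose a real trigonometric polynomial $a$ with
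\begin{equation}\label{eq:a}
\alpha_1/2<\mu a^2<\alpha_1 .
\end{equation}
Let $C_1=\|a\|_{L^\infty}\left(|m(k)|\,\|\theta\|_{L^\infty}+\|T\theta\|_{L^\infty}+1\right)$. Since $\cU$ is an open cone, there is $M>0$ such that
\begin{equation}\label{eq:M}
Mv_1+v\in\cU\qquad\text{for all }v\in\Sigma\text{ with }|v|\leq C_1 .
\end{equation}
For an integer $n\geq2$ and $t\in\T$, define
$$z(t)=\sqrt{2/n}\,\sum_{j=1}^n\exp(2\pi ijt),\qquad \zeta=(|z|^2+1/n)^{1/2},\qquad \psi=\re z\,\re(c(k)z).$$
Since $\int|z|^2=2$ and $\int z^2=0$, we have $\int(\re z)^2=1$ and $\int\psi=\mu$. The $L^1$ bound for the Dirichlet kernel gives $\zeta_0:=\int\zeta\lesssim n^{-1/2}\log n$. We fix $n$ so large that
\begin{equation}\label{eq:n}
\alpha_1-\mu a^2-M\zeta_0>0\quad\text{on }\T^d.
\end{equation}
The last parameter is a large integer $\lambda$. Below, $o(1)$ denotes a quantity tending to zero uniformly as $\lambda\to\infty$, and $f_\lambda(x)=f(\lambda k\cdot x)$ for a function $f$ on $\T$.

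\subsection{Construction of $\theta'$ and $R'$}
Put $w=a\re z_\lambda$ and $\theta'=\theta+w$. The sum of the Nash and dissipation errors is
$$E=\Pi(\theta\,Tw+w\,T\theta)-\nabla\Lambda^{\gamma-2}w .$$
Let $\Psi$ and $Z$ be periodic primitives of $\psi-\mu$ and $\zeta-\zeta_0$, and define
\begin{equation}\label{eq:Rnew}
R'=R+\Pi N(w)+E+\frac1{\lambda|k|}\nabla^\perp\left(a^2\Psi_\lambda+MZ_\lambda\right).
\end{equation}
The last term is divergence free, so $(\theta',R')$ solves \eqref{eq:relaxed}. We must check that $R'$ takes values in $\cU$.

The function $w$ has a fixed finite number of modes $\pm\lambda jk+\xi$, where $1\leq j\leq n$ and $\xi$ is a frequency of $a$. By the continuity and homogeneity of the symbols, and since $\gamma\leq1$,
$$Tw=a\re(m(k)z_\lambda)+o(1),\qquad |\nabla\Lambda^{\gamma-2}w|\leq|a||z_\lambda|+o(1).$$
With \eqref{eq:c}, this gives $\Pi N(w)=-a^2\psi_\lambda v_1+o(1)$ and $|E|\leq C_1|z_\lambda|+o(1)$. As $\min(\zeta-|z|)>0$, we get $|E|\leq C_1\zeta_\lambda$ for large $\lambda$. The last term in \eqref{eq:Rnew} equals
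$$\left(a^2(\psi_\lambda-\mu)+M(\zeta_\lambda-\zeta_0)\right)v_1+o(1).$$
Therefore
$$R'=\Big[(\alpha_1-\mu a^2-M\zeta_0)v_1+\alpha_2v_2+o(1)\Big]+\zeta_\lambda\Big[Mv_1+E/\zeta_\lambda\Big].$$
For large $\lambda$, the first bracket lies in $\cU$ by \eqref{eq:n}, and the second does by \eqref{eq:M}. Since $\cU$ is a convex cone, $(\theta',R')$ is a planar subsolution.

\subsection{Proof of Items (1)--(3)}
For large $\lambda$ the frequencies of $w$ and $\theta$ are disjoint, so $\int E=0$. By \eqref{eq:Rnew} and \eqref{eq:a},
$$\lim_{\lambda\to\infty}\int\ell(R')=\int\ell(R)-\ell(v_1)\int\mu a^2<\frac34\int\ell(R).$$
Since $\ell(v_1)\geq1$, we also have
$$\lim_{\lambda\to\infty}\|w\|_{L^2}^2=\int a^2<\frac1{c_0}\int\ell(R).$$
This gives (1) and (2) for large $\lambda$. Finally, $w$ is bounded uniformly in $\lambda$. For large $\lambda$ its frequencies lie in $\Gamma\cup(-\Gamma)$ and have size at least $\lambda/2$. Hence $\|w\|_{\B{-\eta}}\lesssim\lambda^{-\eta}$, which gives (3). \qed

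\section{Proof of Proposition \ref{prop:high}}\label{sec:high}

\subsection{Parameters and Notation}
Let $F,g,\bW,\beta,\delta$ be given by Lemma \ref{lem:dipole}, for a number $\kappa=\kappa(d,s,p,m)$ which is fixed after \eqref{eq:small}. Partition $\T^d$ into the standard grid of cubes $D_i$ with side $h$ and centers $x_i$, where $1/h$ is a large integer. All limits in this section are taken as $h\to0$. Constants implicit in $\lesssim$ may depend on $\theta$, $\rho$ and the dipole, but not on $h$ or $i$. Constants written as $C$ depend only on $d$, $s$, $m$ and the Lebesgue exponent in question.

Define $r_i>0$ by
\begin{equation}\label{eq:ri}
\beta r_i^{d-2s}=\int_{D_i}\rho .
\end{equation}
Then $r_i^{d-2s}\lesssim h^d$. Since $0<s<d/2$, it follows that $\max_ir_i/h\to0$.

\subsection{Construction of the perturbation}
For $x\in D_i$ and $y=(x-x_i)/r_i$, put
$$F_h(x)=r_i^{-2s}F(y),\quad \rho_h(x)=r_i^{-2s}g(y),\quad \bW_h(x)=r_i^{-s}\bW(y),\quad \sigma_h(x)=r_i^{-s}\langle y\rangle^{s-d}.$$
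For each $h$ these are bounded functions on $\T^d$, and $\rho_h>0$. By Lemma \ref{lem:dipole},
\begin{equation}\label{eq:exact}
F_h+\bN(\bW_h)=\rho_he,\qquad |\bW_h|\leq\kappa\sigma_h,\qquad |F_h|\leq\kappa\sigma_h^2 .
\end{equation}
On $D_i$, the inequalities $d-s>s$ and $r_i^{d-2s}\lesssim h^d$ give respectively
\begin{equation}\label{eq:sigma}
\sigma_h(x)\leq|x-x_i|^{-s},\qquad \sigma_h(x)\lesssim h^d|x-x_i|^{s-d}.
\end{equation}
From the second bound and from \eqref{eq:ri} we obtain
\begin{equation}\label{eq:avg}
\int_{D_i}\sigma_h\lesssim h^{d+s},\qquad \int_{D_i}\sigma_h^2\leq C\beta^{-1}\int_{D_i}\rho\lesssim h^d .
\end{equation}
By interpolation,
\begin{equation}\label{eq:avg2}
\max_i\,h^{-d}\int_{D_i}\sigma_h^a\to0\qquad\text{for }1\leq a<2.
\end{equation}
The principal perturbation is
$$w_h=A(F_h-\rho e).$$

\begin{lemma}[\textbf{Each cube sees only its own dipole}]\label{lem:local}
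We have $\|(w_h,Tw_h)-\bW_h\|_{L^\infty}\to0$.
\end{lemma}
\begin{proof}
Fix a small $\tau>0$ and a smooth cutoff $0\leq\chi\leq1$, equal to $1$ on $B(0,\tau)$ and supported in $B(0,2\tau)$. Write $\Kp=\chi K+\tilde K$, where $\tilde K$ is smooth on $\T^d$. By \eqref{eq:ri} and Lemma \ref{lem:dipole}(3), we have, uniformly in $j$,
$$\int_{D_j}(F_h-\rho e)=o(h^d),\qquad \int_{D_j}|F_h|\lesssim h^d.$$
Hence $\tilde K*(F_h-\rho e)\to0$ uniformly. Also $|(\chi K)*(\rho e)|\lesssim\tau^s$.

It remains to compute $(\chi K)*F_h$ at a point $x\in D_i$. Consider first the cubes $D_j$ with $j\neq i$. Outside the balls $B(x_j,h/4)$ we have $|F_h|\lesssim h^{2s}$, by \eqref{eq:exact} and \eqref{eq:sigma}. For $z\in B(x_j,h/4)$ we have $|x-z|\geq|x-x_j|/2\geq h/4$. So these cubes contribute at most a constant times
$$h^{2s}+\sum_{j:\ h/2\leq|x-x_j|\leq4\tau}h^d|x-x_j|^{s-d}\lesssim h^{2s}+\tau^s .$$
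For $z\in D_i$ and small $h$ we have $\chi(x-z)=1$. By scaling,
$$\bW_h(x)=\int_{\R^d}K(x-z)\,r_i^{-2s}F\Big(\frac{z-x_i}{r_i}\Big)\,dz .$$
So the contribution of $D_i$ differs from $\bW_h(x)$ by at most a constant times
$$h^{2d}\int_{|z-x_i|\geq h/2}|x-z|^{s-d}|z-x_i|^{2s-2d}\,dz\lesssim h^{3s}.$$
Thus $\limsup\|(w_h,Tw_h)-\bW_h\|_{L^\infty}\lesssim\tau^s$, with a constant independent of $\tau$. Now let $\tau\to0$.
\end{proof}

In particular, uniformly on $\T^d$,
\begin{equation}\label{eq:wpt}
|(w_h,Tw_h)|\leq\kappa\sigma_h+o(1).
\end{equation}

\subsection{Inverting the linearized operator}
Let $I$ be convolution with $|x|^{s-d}$ on $\T^d$, so that $|AX|\leq C\,I|X|$ for every vector field $X$.

\begin{lemma}[\textbf{A uniform weighted bound}]\label{lem:hardy}
For $2<r<\infty$ and all $f\in L^r(\T^d)$,
$$\|I(\sigma_hf)\|_{L^r}\leq(C+o(1))\|f\|_{L^r},$$
where $C=C(d,s,r)$ and $o(1)$ is independent of $f$.
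\end{lemma}
\begin{proof}
Let $a=r'\in(1,2)$. By duality it suffices to bound $\sigma_hIf$ in $L^a$ for $0\leq f\in L^a$. Let $D_i^*$ be the cube of side $3h$ concentric with $D_i$, and put $f_i=f\mathbf 1_{D_i^*}$. Since $d-s>s$, scaling gives $\|\sigma_h\|_{L^{d/s}(D_i)}\leq C$. Since $1<a<d/s$, the H\"older and Hardy--Littlewood--Sobolev inequalities give
$$\|\sigma_hIf_i\|_{L^a(D_i)}\leq C\|f\|_{L^a(D_i^*)}.$$
For $x,x'\in D_i$ and $z\notin D_i^*$ we have $|x'-z|\leq(1+\sqrt d)|x-z|$. Hence $\sup_{D_i}I(f-f_i)\leq C\inf_{D_i}If$, and by \eqref{eq:avg2},
$$\|\sigma_hI(f-f_i)\|_{L^a(D_i)}\leq o(1)\|If\|_{L^a(D_i)}.$$
Now sum the $a$th powers over $i$. The cubes $D_i^*$ have bounded overlap and $I$ is bounded on $L^a$, so the lemma follows.
\end{proof}

By \eqref{eq:wpt} and Lemma \ref{lem:hardy},
\begin{equation}\label{eq:small}
\|\cK_{w_h}\|_{L^p\to L^p}\leq C_2\kappa+o(1),
\end{equation}
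where $C_2$ depends only on $d,s,p,m$. In particular it does not depend on the dipole or on $(\theta,\rho)$. We fix $\kappa=1/(4C_2)$. Then $\Id+\cK_{w_h}$ has an inverse of norm at most $2$ for small $h$.

\begin{lemma}[\textbf{Decoupling of scales}]\label{lem:decouple}
We have $\|\cK_{w_h}\theta\|_{L^p}\to0$ and $\|\cK_\theta\cK_{w_h}\|_{L^p\to L^p}\to0$.
\end{lemma}
\begin{proof}
The function $I\sigma_h$ tends to zero in $L^1$ by \eqref{eq:avg}, and it is bounded in $L^{2p}$ by Lemma \ref{lem:hardy}. So it tends to zero in $L^p$. For smooth $f$ we have $|\cK_{w_h}f|\lesssim_fI\sigma_h+o(1)$, and hence $\cK_{w_h}f\to0$ in $L^p$. By \eqref{eq:small} and density, this holds for every $f\in L^p$, including $f=\theta$.

Next, for smooth $f$ and $v\in L^p$,
$$\Big|\int f\,\cK_{w_h}v\Big|\leq C\|A^*f\|_{L^\infty}\|(w_h,Tw_h)\|_{L^{p'}}\|v\|_{L^p}.$$
The middle norm tends to zero by \eqref{eq:avg2} and \eqref{eq:wpt}. Using \eqref{eq:small} and density again, $\cK_{w_h}^*\to0$ strongly on $L^{p'}$. Since $\cK_\theta^*$ is compact, $\cK_{w_h}^*\cK_\theta^*\to0$ in operator norm.
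\end{proof}

The linearization of $\Phi$ at $\theta+w_h$ can be written as
$$L_h:=\Id+\cK_{\theta+w_h}=(\Id+\cK_\theta)(\Id+\cK_{w_h})-\cK_\theta\cK_{w_h}.$$
Since $(\theta,\rho)$ is nondegenerate, Lemma \ref{lem:decouple} shows that $L_h$ is invertible on $L^p$ for small $h$, with $\|L_h^{-1}\|\lesssim1$.

\subsection{Construction of $\theta'$ and $\rho'$}
By the definition of $w_h$ we have $\Phi(\theta)+w_h=AF_h$. So \eqref{eq:exact} gives
$$\mathcal R_h:=\Phi(\theta+w_h)-A(\rho_he)=\cK_{w_h}\theta+A\big(N(w_h)-\bN(\bW_h)\big).$$
By Lemma \ref{lem:local}, $|N(w_h)-\bN(\bW_h)|\leq o(1)(1+\sigma_h)$. Lemmas \ref{lem:hardy} and \ref{lem:decouple} therefore give $\|\mathcal R_h\|_{L^p}\to0$. By \eqref{eq:expand}, the equation $\Phi(\theta+w_h+v)=A(\rho_he)$ is equivalent to
$$v=-L_h^{-1}\big(\mathcal R_h+\tfrac12\cK_vv\big).$$
By Lemma \ref{lem:lin}, for small $h$ the right side is a contraction of the closed ball of radius $2\|L_h^{-1}\mathcal R_h\|_{L^p}$ in $L^p$. Its fixed point $v_h$ tends to zero in $L^p$. Put
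$$\theta'=\theta+w_h+v_h,\qquad \rho'=\rho_h.$$
The operator $\Id+\cK_{\theta'}=L_h+\cK_{v_h}$ is invertible for small $h$. Thus $(\theta',\rho')$ is a nondegenerate subsolution.

\subsection{Proof of Items (1)--(3)}
By \eqref{eq:ri},
$$\int_{D_i}\rho_h\leq r_i^{d-2s}\int_{\R^d}g=(1-\delta)\int_{D_i}\rho,$$
which gives (1). By \eqref{eq:avg} and \eqref{eq:wpt}, and since $v_h\to0$ in $L^p$ with $p>2$,
$$\limsup\|\theta'-\theta\|_{L^2}^2\leq C\kappa^2\beta^{-1}\int\rho,\qquad \|\theta'-\theta\|_{L^1}\to0 .$$
This gives (2) and (3) for small $h$, provided that $C_*>C\kappa^2\beta^{-1}$.

\subsection{Proof of Item (4)}
For every ball $B$ of radius $r\leq1$,
$$\int_B\sigma_h\leq(C+o(1))\,r^{d-s}.$$
For $r\leq h$ this follows from the first bound in \eqref{eq:sigma}, since $B$ meets a bounded number of cubes. For $r>h$ it follows from \eqref{eq:avg}. The kernel of $\LP j$ is bounded by $C2^{jd}(1+2^j|x|)^{-d-1}$. Using \eqref{eq:wpt} and summing over dyadic annuli, we get $\limsup\|w_h\|_{\B{-s}}\leq C\kappa$. We take $C_*\geq C\kappa$.

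Since $s>d/p$, Bernstein's inequality shows that $v_h\to0$ in $\B{-s}$. It also gives $J$ such that $2^{-js}\|\LP j\theta\|_{L^\infty}\leq\eta/2$ for $j>J$. So for small $h$ and all $j>J$,
$$2^{-js}\|\LP j\theta'\|_{L^\infty}\leq C_*+\eta.$$
For each $j\leq J$ we have $\LP j(\theta'-\theta)\to0$ uniformly, because $\theta'-\theta\to0$ in $L^1$. This proves (4). \qed

\section{Proof of Theorem \ref{thm:end}}\label{sec:end}

Now $s=d/2$. We look for a single dipole whose moment $b$ varies slowly with $t\approx\log(1/|x|)$. To leading order the moment solves $b'=Q_0(b)$, where $Q_0=(2\pi)^{-d}Q$. Rescaling the given eigenvector, we find $e\neq0$ with $Q_0(e)=-e$. Then $b(t)=e/t$ is a solution, and it is square integrable at infinity. Logarithmic singularities of this type are classical for $-\Delta v=v^{d/(d-2)}$ \cite{Aviles,NS}. See also \cite{Serrin,JMV} for linear equations in divergence form.

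\subsection{The ansatz}
For $L\geq1$ and $x\in[-\frac12,\frac12]^d$, put $\tau(x)=L+\log(\sqrt d/|x|)\geq L$. All constants in this section are independent of $L$. For a vector field $F\in L^1(\T^d)$, define
$$\mathcal EF(x)=\Kp*F(x)-\Kp(x)\int_{|y|<|x|}F(y)\,dy .$$

\begin{lemma}[\textbf{Dipole approximation}]\label{lem:E}
If $|F|\leq|x|^{-d}\tau^{-2}$, then $|\mathcal EF|\lesssim|x|^{-d/2}\tau^{-2}$.
\end{lemma}
\begin{proof}
We split the integral in $y$ into three regions. For $|y|<|x|/2$ we use $\tau(y)\geq\tau(x)$ and $|\Kp(x-y)-\Kp(x)|\lesssim|y||x|^{-d/2-1}$. For $|x|/2\leq|y|\leq2|x|$ we use $\tau(y)\simeq\tau(x)$ and the fact that $|\Kp(x-y)|+|\Kp(x)|$ has integral $\lesssim|x|^{d/2}$ over this region. For $|y|>2|x|$ we use $|\Kp(x-y)|\lesssim|y|^{-d/2}$ and $\tau(x)\leq\tau(y)(1+\log(|y|/|x|))$. Each region contributes $\lesssim|x|^{-d/2}\tau(x)^{-2}$.
\end{proof}

Let $M=DQ_0(e)$. Choose $\nu\in(0,\frac12)$ so that no eigenvalue of $M$ has real part $-1-\nu$. Our unknowns are $c:[L,\infty)\to\R^d$ and $z:\T^d\to\R\times\R^d$. They range over the closed unit ball $\mathcal B$ of the norm
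$$\|(c,z)\|=\max\left(\|t^{1+\nu}c\|_{L^\infty},\ \||x|^{d/2}\tau^{3/2}z\|_{L^\infty}\right).$$
Put
$$b(t)=e/t+c(t),\qquad \Theta(x)=\Kp(x)\,b(\tau(x))+z(x),\qquad F=-\bN(\Theta).$$
On $\mathcal B$ we have
\begin{equation}\label{eq:Theta}
|\Theta|\lesssim|x|^{-d/2}\tau^{-1},\qquad |F|\lesssim|x|^{-d}\tau^{-2}.
\end{equation}
In particular $\Theta\in L^2$ and $F\in L^1$. For $t\geq L$ and $r=\sqrt d\exp(L-t)$, define
$$\mathcal J(t)=r^d\int_{\{\omega\in\Sp^{d-1}:\ r\omega\in[-\frac12,\frac12]^d\}}\bN(\Theta(r\omega))\,d\omega .$$
In polar coordinates, $\int_{|y|<r}F=-\int_t^\infty\mathcal J$.

It suffices to solve
\begin{equation}\label{eq:fixed}
z=\mathcal EF,\qquad b'=\mathcal J .
\end{equation}
Indeed, since $b(t)\to0$, the second equation gives $b(\tau(x))=\int_{|y|<|x|}F$. The first then gives $\Theta=\Kp*F=(\theta,T\theta)$, where $\theta=AF$. Hence $\theta=-AN(\theta)$ is a weak solution, and \eqref{eq:Theta} is the claimed bound. For large $L$ it is nonzero, because $\int_{\T^d}F=b(L)$ and $|b(L)|\geq|e|/L-L^{-1-\nu}$.

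\subsection{The fixed point}
The second equation in \eqref{eq:fixed} reads
$$c'-t^{-1}Mc=f,\qquad f:=Q_0(c)+\mathcal J-Q_0(b).$$
For $r\leq1/2$, Lemma \ref{lem:kernel} gives $r^{d/2}\Theta(r\omega)=K(\omega)b(t)+O(r^{d/2}t^{-1}+t^{-3/2})$, and we can apply \eqref{eq:sphere}. For $r>1/2$ we have $t-L\leq\log(2\sqrt d)$, and both $\mathcal J$ and $Q_0(b)$ are $O(t^{-2})$. In both cases,
\begin{equation}\label{eq:f}
|f(t)|\lesssim t^{-2-2\nu}+t^{-5/2}+t^{-2}\exp(L-t).
\end{equation}
Each term estimated here is a polynomial of degree at most two in $(c,z)$. So for two points of $\mathcal B$, the differences of $F$ and of $f$ satisfy \eqref{eq:Theta} and \eqref{eq:f}, multiplied by the distance between the points.

Let $P_-$ and $P_+$ be the spectral projections of $M$ for the eigenvalues with real part below and above $-1-\nu$. The function
$$\mathcal Gf(t)=\int_L^t(t/t')^MP_-f(t')\,dt'-\int_t^\infty(t/t')^MP_+f(t')\,dt'$$
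solves $c'-t^{-1}Mc=f$. On its range of integration, each matrix $(t/t')^MP_\pm$ is $O((t/t')^{-1-\nu})$. Hence
$$t^{1+\nu}|\mathcal Gf(t)|\lesssim\int_L^\infty(t')^{1+\nu}|f(t')|\,dt'\lesssim L^{-\nu}+L^{\nu-1/2}.$$
By Lemma \ref{lem:E}, we also have $|x|^{d/2}\tau^{3/2}|\mathcal EF|\lesssim L^{-1/2}$. The same bounds hold for differences. Therefore $(c,z)\mapsto(\mathcal Gf,\mathcal EF)$ is a contraction of $\mathcal B$ for large $L$, and its fixed point solves \eqref{eq:fixed}. \qed

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:rigid}

We prove (a) and (b) by solving the adjoint equation, a standard route to uniqueness for very weak solutions; see for instance \cite{LM}. This requires a Lipschitz bound, which in case (b) lies just beyond Sobolev embedding. We recover it from the condition $Q\equiv0$. By \eqref{eq:sphere}, this is the cancellation condition in Maz'ya's $\Phi$-inequalities, proved by Stolyarov \cite{Stol}. We do not use those inequalities.

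\begin{lemma}[\textbf{Critical Lipschitz estimate}]\label{lem:lip}
Let $\gamma=1+d/2$ and $Q\equiv0$. Let $F$ and $\phi$ be smooth on $\T^d$, and let $u=TAF$. Then
$$\|\nabla\Lambda^{-\gamma}(u\cdot\nabla\phi)\|_{L^\infty}\lesssim\left(\|u\|_{L^2}+\|F\|_{L^1}\right)\left(\|\phi\|_{\dot H^\gamma}+\|\nabla\phi\|_{L^\infty}\right).$$
\end{lemma}
\begin{proof}
Let $J$, $v$ and $G$ be components of $\nabla\Lambda^{-\gamma}$, $u$ and $\nabla\phi$. The symbol of $J$ is homogeneous of degree $-d/2$, and we must bound $J(vG)$. Put
$$v_j=\LP jv,\qquad G_k=\LP kG,\qquad a_j=\|v_j\|_{L^2},\qquad g_k=2^{kd/2}\|G_k\|_{L^2}.$$
Then $\|a\|_{\ell^2}\lesssim\|u\|_{L^2}$ and $\|g\|_{\ell^2}\lesssim\|\phi\|_{\dot H^\gamma}$. Also $\|\hat v_j\|_{\ell^1}\lesssim2^{jd/2}a_j$ and $\|\hat G_k\|_{\ell^1}\lesssim g_k$. We estimate $L^\infty$ norms by sums of Fourier coefficients.

If $|j-k|\leq3$, then $v_jG_k$ has frequencies of size $\lesssim2^k$, so
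$$\|J(v_jG_k)\|_{L^\infty}\lesssim2^{kd/2}\|v_jG_k\|_{L^1}\leq a_jg_k.$$
If $k\geq j+4$, then its frequencies have size $\simeq2^k$, so
$$\|J(v_jG_k)\|_{L^\infty}\lesssim2^{(j-k)d/2}a_jg_k.$$
If $k\leq j-4$, then the mean value theorem for the symbol of $J$ gives
$$\|J(v_jG_k)-G_kJv_j\|_{L^\infty}\lesssim2^{k-j(d/2+1)}\|\hat v_j\|_{\ell^1}\|\hat G_k\|_{\ell^1}\lesssim2^{k-j}a_jg_k.$$
The sum of these three bounds over $j,k$ is $\lesssim\|a\|_{\ell^2}\|g\|_{\ell^2}$. What remains is
$$\Big|\sum_jJv_j\sum_{k\leq j-4}G_k\Big|\lesssim\|G\|_{L^\infty}\sum_j|Jv_j| .$$

The map $F\mapsto Jv$ is a multiplier. Up to a constant, its entries have the form $\xi_i\,m_l(\xi)\,\xi_{i'}|\xi|^{-d-2}$. They are homogeneous of degree $-d$. They also have mean zero on the sphere, by parity for the odd part of $m$, and by polarizing $Q\equiv0$ for the even part. Let $\Psi$ be the inverse Fourier transform of the product of this multiplier with $\varphi$. Then $\Psi$ is a Schwartz function, and $\Psi(0)=0$ because $\varphi$ is radial. By Poisson summation,
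$$Jv_j=\Psi_j*F,\qquad \Psi_j(x)=\sum_{n\in\Z^d}\Psi(2^j(x+n)).$$
Since $|\Psi(x)|\lesssim\min(|x|,|x|^{-d-1})$, the sum $\sum_{j\geq0}|\Psi_j|$ is bounded. Hence $\sum_j|Jv_j|\lesssim\|F\|_{L^1}$.
\end{proof}

\subsection{Proof of Items (a) and (b)}
Let $X$ be the space of mean zero functions in $H^\gamma\cap C^1(\T^d)$. Smooth functions are dense in $X$, so the identity in Definition \ref{def:weak} holds for all $\phi\in X$. Put
$$S_u\phi=\Lambda^{-\gamma}(u\cdot\nabla\phi),\qquad\text{so that}\qquad\|S_u\phi\|_{\dot H^\gamma}\lesssim\|u\|_{L^2}\|\nabla\phi\|_{L^\infty}.$$
We have $u=TAF$ with $F=-\theta u\in L^1$. Let $F_n$ and $u_n=TAF_n$ be mollifications. Each $S_{u_n}$ maps $X$ boundedly into $H^{2\gamma-1}$. Since $2\gamma-1>\gamma\geq1+d/2$, it is compact on $X$. By Sobolev embedding in case (a), and by Lemma \ref{lem:lip} in case (b),
$$\|S_{u_n}-S_{u_{n'}}\|_{X\to X}\lesssim\|u_n-u_{n'}\|_{L^2}+\|F_n-F_{n'}\|_{L^1}.$$
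So $S_u$ is a compact operator on $X$.

Suppose that $\phi=S_u\phi$. Since $u$ is divergence free, $u\cdot\nabla\phi$ has mean zero, and so $\Lambda^\gamma\phi=u\cdot\nabla\phi$. Multiplying by $\phi$ gives $\|\Lambda^{\gamma/2}\phi\|_{L^2}^2=\frac12\int u\cdot\nabla(\phi^2)=0$. By the Fredholm alternative, $\Id-S_u$ is invertible on $X$.

Thus for every smooth $f$ of mean zero, there is $\phi\in X$ with $\Lambda^\gamma\phi-u\cdot\nabla\phi=f$. Testing with $\phi$ gives $\int\theta f=0$. Hence $\theta=0$.

\subsection{Proof of Item (c)}
We may assume that $0<t<s$. Suppose that $\theta\in L^p$ with $2\leq p<\infty$. The equation $\theta=-AN(\theta)$ gives $\|\LP j\theta\|_{L^{p/2}}\lesssim2^{-js}$. Interpolating with $\|\LP j\theta\|_{L^\infty}\lesssim2^{jt}$, we get
$$\|\LP j\theta\|_{L^r}\lesssim2^{j\left(t-(s+t)p/(2r)\right)},\qquad r\geq p/2.$$
So $\theta\in L^r$ for all $r<p(s+t)/(2t)$. Since $(s+t)/(2t)>1$, iteration from $p=2$ gives $\theta\in L^r$ for every $r<\infty$. By the equation and Bernstein's inequality, $\theta$ is then H\"older continuous. Each further use of the equation gains $s$ derivatives, so $\theta$ is smooth. Testing with $\theta$ gives $\theta=0$. \qed

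\section{Proof of Corollary \ref{cor:ex}}\label{sec:cor}

\subsection{Proof of Item (a)}
On $\Sp^1$ we have $m_e=(m_e\cdot\xi^\perp)\xi^\perp$, and hence $3Q=(\nabla P)^\perp$. A real binary cubic which is neither zero nor a cube has a simple real linear factor. So there is $b\neq0$ with $P(b)=0$ and $\nabla P(b)\neq0$. Since $b\cdot\nabla P(b)=3P(b)=0$, the vector $Q(b)$ is a nonzero multiple of $b$, and Theorem \ref{thm:end} applies.

If $P\equiv0$, then Theorem \ref{thm:rigid}(b) applies. An example is the even symbol $m(\xi)=\cos(5\alpha)\,\xi^\perp/|\xi|$, where $\alpha$ is the polar angle of $\xi$. Indeed, on $\Sp^1$ the function $(b\cdot\xi)^3$ is a trigonometric polynomial of degree at most $3$ in $\alpha$.

\subsection{Proof of Item (b)}
For IPM, $Q(\mathbf e_d)=-\mathbf e_d\int_{\Sp^{d-1}}\xi_d^2(1-\xi_d^2)\,d\xi\neq0$. The claim follows from Theorems \ref{thm:main}, \ref{thm:end} and \ref{thm:rigid}(a).

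\subsection{Proof of Item (c)}
We look for $\theta=\theta(x_2,x_3)$ with no modes on $\{\xi_3=0\}$. The MG symbol is bounded on $\{\xi_1=0\}$, and $\partial_1(\theta u_1)=0$. So the equation becomes \eqref{eq:main} on $\T^2$ with the symbol
$$\tilde m(\xi_2,\xi_3)=\frac{(\xi_2^3\xi_3,\,-\xi_2^4)}{\xi_2^4+\xi_2^2\xi_3^2+\xi_3^4}.$$
This symbol is even and satisfies our standing assumptions, and $Q(\mathbf e_3)$ is a negative multiple of $\mathbf e_3$. It remains to make our solutions avoid $\{\xi_3=0\}$. For $\gamma\leq1$, take $\xi_0=(1,1)$ and use Proposition \ref{prop:low}(3).

For $1<\gamma\leq2$ we make $\theta$ odd in $x_3$. The operators $A$ and $N$ commute with the reflections
$$\theta\mapsto-\theta(x_2,-x_3),\qquad (F_2,F_3)\mapsto(-F_2,F_3)(x_2,-x_3).$$
For $\gamma<2$, take $e=\mathbf e_3$, $g_1=g_0$ and $\psi=0$ in the proof of Lemma \ref{lem:dipole}, and solve only the first equation of \eqref{eq:system}. By local uniqueness, $f$ is invariant under the reflection. So $\int N(Af)$ is parallel to $\mathbf e_3$. It is close to $\mathcal Q(g_0)$, and hence is a negative multiple of $\mathbf e_3$. This gives an invariant dipole with properties (1)--(3). Start the iteration from $\rho_0=\varepsilon(2+\cos2\pi x_3)$. The grids are symmetric, and $\theta_0$ and each $v_h$ are unique in balls centered at the origin. So every $\theta_q$ is odd in $x_3$, and every $\rho_q$ is even in $x_3$.

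For $\gamma=2$, take $e$ parallel to $\mathbf e_3$ in Section \ref{sec:end}. The contraction then commutes with the reflection, so its fixed point gives a solution which is odd in $x_3$. \qed

\end{document}
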